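\documentclass[12pt]{amsart}

\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{\sffamily Theorem}[section]
\newtheorem{lemma}[theorem]{\sffamily Lemma}
\newtheorem{corollary}[theorem]{\sffamily Corollary}

\def\bbB{{\mathbb B}}
\def\bbC{{\mathbb C}}
\def\bbN{{\mathbb N}}
\def\bbQ{{\mathbb Q}}
\def\bbR{{\mathbb R}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Toeplitz operators and the mean value property]{Toeplitz operators with locally integrable symbols and the mean value property}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Hagger, Liu, Taskinen and Virtanen proved that a Toeplitz operator $T_\psi$ on a weighted harmonic Bergman space of the unit ball is bounded when certain signed averages of $\psi$ over spherical boxes are bounded. We give a short proof of their theorem. The mean value property factors $T_\psi$ as the Bergman projection composed with a local integral operator, and the latter is bounded by H\"older's inequality. Their results on truncation, compactness and analytic Bergman spaces follow from the same factorization.
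\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $\bbB_n$ be the open unit ball of $\bbR^n$, $n\ge2$, and let $V$ be Lebesgue measure on $\bbR^n$, scaled so that $V(\bbB_n)=1$. Fix $\lambda>-1$ and put
\[
\mathrm{d}V_\lambda=\omega\dd V,\qquad \omega(x)=c(n,\lambda)(1-|x|^2)^\lambda,
\]
where the constant makes $V_\lambda$ a probability measure on $\bbB_n$. The harmonic functions in $L^p_\lambda=L^p(\bbB_n,\mathrm{d}V_\lambda)$ form the Bergman space $b^p_\lambda$. The orthogonal projection $P_\lambda:L^2_\lambda\to b^2_\lambda$ is also bounded on $L^p_\lambda$ for $1<p<\infty$ \cite{JP}. Hence the Toeplitz operator $T_\psi f=P_\lambda(\psi f)$ is bounded on $b^p_\lambda$ for every bounded symbol $\psi$, and the question is which unbounded symbols are admissible.

For non-negative symbols and $\lambda=0$, Miao \cite{Miao} answered this in terms of local averages. For oscillating symbols one wants conditions that detect cancellation. Taskinen and Virtanen \cite{TV1,TV2} found such a condition for the analytic Bergman spaces of the disk, using integrals of $\psi$ itself over polar rectangles. Conditions involving Carleson squares were later given by Yan and Zheng \cite{YZ} and, for doubling weights, by Duan, Guo, Hong and Yan \cite{DGHY}. Hagger, Liu, Taskinen and Virtanen \cite{HLTV} extended the result of \cite{TV1} to the spaces $b^p_\lambda$ in all dimensions. Their theorem is the subject of this paper.

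The proof in \cite{HLTV}, like those in \cite{TV1,DGHY}, integrates by parts on each box, so that derivatives fall on $f$ and on the reproducing kernel. Controlling the resulting terms takes pointwise bounds for derivatives of the kernel, weighted norm estimates for derivatives of $f$, and a comparison of kernel bounds in the hyperbolic metric. It also takes an induction tracking powers of sines through the chain rule, the volumes of the boxes, and a bound on the overlap of their enlargements.

We need none of these steps. We first reproduce both $f$ and the kernel by a smooth radial bump function, which gives an exact factorization
\begin{equation}\label{eq:factor}
T_\psi=P_\lambda S_\psi\quad\text{on } b^p_\lambda .
\end{equation}
The kernel of the integral operator $S_\psi$ involves only $\psi$, the weight and the bump. Thus no harmonic function is ever differentiated. Moreover, $S_\psi$ is local, and its boundedness on $L^p_\lambda$ is elementary. The only non-elementary result we quote for the main theorem is the boundedness of $P_\lambda$. It is what one already uses for bounded symbols, it is taken as known in \cite{HLTV} too, and it is trivial for $p=2$.

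Several ingredients are borrowed. Reproduction by a radial bump is the textbook way to show that harmonic functions are smooth \cite[Section 2.2]{Evans}. Capturing the cancellation by an integration by parts is the idea of \cite{TV1,HLTV}. We keep it in Lemma \ref{lem:test}, in the form used by Hlawka \cite{Hlawka} and Zaremba \cite{Zaremba} in discrepancy theory. The telescoping product in Lemma \ref{lem:chart} is the one that bounds edge lengths in \cite[Lemma 4.3]{HLTV}. The simplification comes from \eqref{eq:factor}, from rescaling each box to a cube before using the chain rule, and from adding the volumes of neighboring boxes instead of counting them.

Section \ref{sec:main} states the results and Section \ref{sec:notation} defines the kernel of $S_\psi$. Two calculus lemmas are proved in Section \ref{sec:lemmas}, and the theorems in Section \ref{sec:proofs}. Section \ref{sec:example} applies the argument to a decomposition that had to be set aside in \cite{HLTV}.

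\section{The main results}\label{sec:main}

We begin with the decomposition of \cite{HLTV}. On $\bbQ_n=[0,1)\times[0,\pi]^{n-2}\times[0,2\pi]$ consider the spherical coordinate map $\sigma=\sigma(r,\theta_2,\dots,\theta_n)$, whose components are
\[
\sigma_i=r\sin\theta_2\cdots\sin\theta_i\cos\theta_{i+1}\quad(1\le i<n),\qquad
\sigma_n=r\sin\theta_2\cdots\sin\theta_n .
\]
For $x,y\in\bbQ_n$, let $B(x,y)$ be the image under $\sigma$ of the closed axis-parallel box with opposite vertices $x$ and $y$.

Put $c_l=\pi/2$ for $2\le l<n$ and $c_n=2\pi$. To integers $m\ge0$ and $2^m=N_1\ge N_2\ge\dots\ge N_n\ge1$ we attach the box
\begin{equation}\label{eq:box}
[1-2^{-m},1-2^{-m-1}]\times\prod_{l=2}^n\Big[c_l\frac{N_l-1}{N_{l-1}},\,c_l\frac{N_l}{N_{l-1}}\Big]
\end{equation}
of \emph{generation} $m$. (In the notation of \cite{HLTV}, $N_l=k_l+1$ for $l\ge2$.) Let $Q_1,Q_2,\dots$ list these boxes together with their images under all compositions of the reflections $\theta_l\mapsto\pi-\theta_l$, $2\le l<n$. The sets $B_j=\sigma(Q_j)$ cover $\bbB_n$, and any two of them meet in a null set. The left endpoints in \eqref{eq:box} form a vertex, which we carry along under the reflections. This singles out a vertex $x^{(j)}$ of each $Q_j$, and $y^{(j)}$ denotes the opposite one.

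Write $|B|=V(B)$ and $|B|_\lambda=V_\lambda(B)$. For $\psi\in L^1_{\rm loc}=L^1_{\rm loc}(\bbB_n)$, set
\[
\widehat\psi_j=\sup_{y\in Q_j}\bigg|\int_{B(x^{(j)},y)}\psi\dd V_\lambda\bigg| .
\]
The \emph{generalized Toeplitz operator} with symbol $\psi$ is given by the series
\begin{equation}\label{eq:series}
T_\psi f=\sum_{j=1}^\infty P_\lambda(\psi\chi_{B_j}f),
\end{equation}
where $\chi_B$ is the indicator function of $B$. The following is \cite[Theorem 2.3]{HLTV}, with slightly more precise information on the convergence and the constant.

\begin{theorem}\label{thm:main}
Let $1<p<\infty$. Suppose that $\psi\in L^1_{\rm loc}$ and $C_\psi\ge0$ satisfy
\begin{equation}\label{eq:cond}
\widehat\psi_j\le C_\psi|B_j|_\lambda\qquad(j\in\bbN).
\end{equation}
Then for every $f\in b^p_\lambda$ the series \eqref{eq:series} converges unconditionally in $L^p_\lambda$ and absolutely at every point of $\bbB_n$. The linear operator $T_\psi$ maps $b^p_\lambda$ into itself, and
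\[
\|T_\psi\|\le C(n,\lambda)\,\|P_\lambda\|_{L^p_\lambda\to L^p_\lambda}\,C_\psi .
\]
\end{theorem}

We also recover the companion results \cite[Theorems 2.4, 2.5 and Corollary 2.6]{HLTV}. For $0<\rho<1$ let $\psi_\rho=\psi\chi_{\{|x|\le\rho\}}$. Adjoints refer to the pairing $\langle f,g\rangle=\int f\overline g\dd V_\lambda$.

\begin{theorem}\label{thm:more}
Assume \eqref{eq:cond}, and let $1<p<\infty$ and $1/p+1/q=1$.
\begin{enumerate}
\item[\rm(i)] As $\rho\to1$, we have $T_{\psi_\rho}\to T_\psi$ strongly on $b^p_\lambda$ and $T_{\overline\psi_\rho}\to T_\psi^*$ strongly on $b^q_\lambda$.
\item[\rm(ii)] If $\widehat\psi_j/|B_j|_\lambda\to0$ as $j\to\infty$, then $T_\psi$ is compact on $b^p_\lambda$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:analytic}
Let $n=2d$ and identify $\bbR^n$ with $\bbC^d$. Both theorems remain true when $b^p_\lambda$ is replaced by its subspace $A^p_\lambda$ of analytic functions and $P_\lambda$ by the orthogonal projection $P^{\rm an}_\lambda$ onto $A^2_\lambda$.
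\end{corollary}

\section{Further notation and definitions}\label{sec:notation}

We write $a\lesssim b$ if $a\le Cb$ with $C$ depending only on $n$ and $\lambda$, and $a\approx b$ if $a\lesssim b\lesssim a$. The norm of $L^p_\lambda$ is $\|\cdot\|_{p,\lambda}$, and $\|F\|_{C^n}=\max_{|\beta|\le n}\sup|D^\beta F|$.

By the mean value property, point evaluations are continuous on $b^p_\lambda$. In particular $b^2_\lambda$ has a reproducing kernel $R_\lambda(x,y)$, which is real and harmonic in each variable, and
\begin{equation}\label{eq:P}
P_\lambda h(x)=\int_{\bbB_n}R_\lambda(x,y)h(y)\dd V_\lambda(y).
\end{equation}
This formula makes sense for compactly supported integrable $h$, and it defines the terms of \eqref{eq:series}. The result we quote is \cite[Theorem 3.1]{JP}: \emph{for $1<p<\infty$, formula \eqref{eq:P} defines a bounded projection of $L^p_\lambda$ onto $b^p_\lambda$.}

If $Q_j$ has generation $m$, put $\delta_j=2^{-m-2}$ and $B_j^*=B_j+\delta_j\bbB_n$. Since $2\delta_j\le1-|y|\le4\delta_j$ for $y\in B_j$, we have
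\begin{equation}\label{eq:dist}
\delta_j<1-|u|<5\delta_j\quad\text{and}\quad\omega(u)\approx\delta_j^\lambda\qquad(u\in B_j^*).
\end{equation}

Fix a real radial function $\varphi\in C_c^\infty(\bbB_n)$ with $\int\varphi\dd V=1$, extended by zero to $\bbR^n$, and let $\varphi_j(x)=\delta_j^{-n}\varphi(x/\delta_j)$. If $g$ is harmonic in $\bbB_n$, the mean value property on spheres centered at $y$ gives
\begin{equation}\label{eq:mvp}
g(y)=\int_{B_j^*}\varphi_j(y-u)g(u)\dd V(u)\qquad(y\in B_j).
\end{equation}
Given $\psi\in L^1_{\rm loc}$, we define for $u,v\in\bbB_n$
\begin{align*}
K_j(u,v)&=\frac1{\omega(u)\omega(v)}\int_{B_j}\varphi_j(y-u)\varphi_j(y-v)\psi(y)\dd V_\lambda(y),\\
S_jf(u)&=\int_{\bbB_n}K_j(u,v)f(v)\dd V_\lambda(v).
\end{align*}
The kernel $K_j$ is symmetric, continuous, and compactly supported in $B_j^*\times B_j^*$. The operator in \eqref{eq:factor} will be $S_\psi=\sum_jS_j$.

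\section{Preparatory lemmas}\label{sec:lemmas}

We parametrize $B_j$ by the unit cube, setting
\[
\Phi_j(t)=\sigma\Big(\big(x^{(j)}_i+t_i(y^{(j)}_i-x^{(j)}_i)\big)_{i=1}^n\Big),\qquad t\in[0,1]^n .
\]

\begin{lemma}\label{lem:chart}
For every nonzero $\alpha\in\{0,1\}^n$ we have $|D^\alpha\Phi_j|\lesssim\delta_j$ on $[0,1]^n$. In particular, $\diam B_j^*\lesssim\delta_j$.
\end{lemma}

\begin{proof}
The sides of $Q_j$ have lengths $h_1=1/(2N_1)$ and $h_i=c_i/N_{i-1}$ for $i\ge2$, all at most $2\pi$. So if $l$ is the first index with $\alpha_l=1$, then $|D^\alpha\Phi_j|\lesssim h_l\sup_{Q_j}|D^\alpha\sigma|$. Each component of $\sigma$ is a product of functions of separate variables, and these functions and their derivatives are bounded by $1$. As $1/N_1=4\delta_j$, this settles the case $l\le2$.

If $l\ge3$, every component that depends on $\theta_l$ contains the factor $\sin\theta_2\cdots\sin\theta_{l-1}$, which $D^\alpha$ leaves untouched. On $Q_j$, reflected or not, $0\le\sin\theta_i\le\frac\pi2N_i/N_{i-1}$ for $2\le i<n$. Hence
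\[
|D^\alpha\Phi_j|\lesssim\frac1{N_{l-1}}\prod_{i=2}^{l-1}\frac{N_i}{N_{i-1}}=\frac1{N_1}=4\delta_j .
\]
The bound on the diameter follows from the case $|\alpha|=1$.
\end{proof}

The next lemma is the only place where the cancellation in $\psi$ is used.

\begin{lemma}\label{lem:test}
If $\psi\in L^1_{\rm loc}$ and $F\in C_c^\infty(\bbR^n)$, then
\[
\bigg|\int_{B_j}F(y/\delta_j)\psi(y)\dd V_\lambda(y)\bigg|\lesssim\widehat\psi_j\,\|F\|_{C^n}.
\]
\end{lemma}

\begin{proof}
The map $\Phi_j$ is a diffeomorphism on the open cube and sends the boundary to a null set. The integral therefore equals $\int G\dd\mu$, where
\[
G=F\circ(\Phi_j/\delta_j),\qquad \mu(E)=\int_{\Phi_j(E)}\psi\dd V_\lambda\quad(E\subset[0,1]^n).
\]
Write $[0,s]=\prod_i[0,s_i]$ for $s\in[0,1]^n$. By the definition of $\widehat\psi_j$, we have $|\mu([0,s])|\le\widehat\psi_j$.

A smooth function of one variable satisfies $g(t)=g(1)-\int_0^1\chi_{[0,s]}(t)g'(s)\dd s$ on $[0,1]$. Applying this in each variable gives
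\[
G(t)=\sum_{\alpha\in\{0,1\}^n}(-1)^{|\alpha|}\int_{[0,1]^n}\chi_{[0,s_\alpha]}(t)\,(D^\alpha G)(s_\alpha)\dd s,
\]
where $s_\alpha$ is $s$ with $s_i$ replaced by $1$ whenever $\alpha_i=0$. We integrate in $t$ against $\mu$ and use Fubini's theorem to get
\[
\bigg|\int G\dd\mu\bigg|\le\widehat\psi_j\sum_{\alpha\in\{0,1\}^n}\sup|D^\alpha G| .
\]
By the chain rule, $D^\alpha G$ is a sum of boundedly many terms. Each is a derivative of $F$ of order at most $n$ times at most $n$ components of vectors $D^\beta\Phi_j/\delta_j$ with $0\ne\beta\le\alpha$. These vectors are bounded by Lemma \ref{lem:chart}, so $|D^\alpha G|\lesssim\|F\|_{C^n}$.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Factorization.} Let $f$ be harmonic and $x\in\bbB_n$. Apply \eqref{eq:mvp} to $R_\lambda(x,\cdot)$ and to $f$. As $\psi$ is integrable on $B_j$ and both functions are bounded on $B_j^*$, Fubini's theorem gives
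\begin{equation}\label{eq:local}
\begin{aligned}
P_\lambda(\psi\chi_{B_j}f)(x)&=\int_{B_j}R_\lambda(x,y)f(y)\psi(y)\dd V_\lambda(y)\\
&=\iint R_\lambda(x,u)K_j(u,v)f(v)\dd V_\lambda(v)\dd V_\lambda(u)\\
&=P_\lambda S_jf(x).
\end{aligned}
\end{equation}

\emph{The kernel.} The functions $F(z)=\varphi(z-u/\delta_j)\varphi(z-v/\delta_j)$ satisfy $\|F\|_{C^n}\lesssim1$ uniformly in $u$, $v$ and $j$. By Lemma \ref{lem:test}, \eqref{eq:cond} and \eqref{eq:dist},
\[
|K_j(u,v)|\,\omega(v)\lesssim\frac{\widehat\psi_j}{\delta_j^{2n}\,\omega(u)}\lesssim C_\psi\frac{|B_j|}{\delta_j^{2n}}\qquad(u,v\in B_j^*).
\]
Put $K=\sum_j|K_j|$. Lemma \ref{lem:chart} gives $|B_j^*|\lesssim\delta_j^n$, so for every $u\in\bbB_n$
\begin{equation}\label{eq:row}
\int_{\bbB_n}K(u,v)\dd V_\lambda(v)\lesssim C_\psi\sum_{j:\,u\in B_j^*}\frac{|B_j|}{\delta_j^n}\lesssim C_\psi .
\end{equation}
To see the last step, note that each $j$ in the sum has $\delta_j\approx1-|u|$. By Lemma \ref{lem:chart}, the corresponding $B_j$ all lie in a ball about $u$ of radius $\lesssim1-|u|$. They are disjoint up to null sets, so their total volume is $\lesssim(1-|u|)^n$.

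\emph{Summation.} Let $M\lesssim C_\psi$ be the supremum over $u$ of the integral in \eqref{eq:row}. For any $f\in L^p_\lambda$, H\"older's inequality yields
\[
\Big(\sum_j|S_jf(u)|\Big)^p\le M^{p-1}\int_{\bbB_n}K(u,v)|f(v)|^p\dd V_\lambda(v).
\]
Integrating in $u$ and using the symmetry of $K$, we obtain
\begin{equation}\label{eq:S}
\Big\|\sum_j|S_jf|\Big\|_{p,\lambda}\le M\|f\|_{p,\lambda}\lesssim C_\psi\|f\|_{p,\lambda}.
\end{equation}
By dominated convergence, $S_\psi f=\sum_jS_jf$ converges in $L^p_\lambda$ in any order, and $\|S_\psi\|\lesssim C_\psi$.

Now let $f\in b^p_\lambda$ and apply the bounded operator $P_\lambda$. By \eqref{eq:local}, the series \eqref{eq:series} converges in $b^p_\lambda$, in any order, to $P_\lambda S_\psi f$. This proves \eqref{eq:factor} and the norm estimate. Since point evaluations are continuous on $b^p_\lambda$, the series also converges in any order at each point, and hence absolutely.
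\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:more}]
(i) The intersection of a set $B(x^{(j)},y)$, $y\in Q_j$, with $\{|x|\le\rho\}$ is empty or is another such set. Thus $\psi_\rho$ and $\psi-\psi_\rho$ satisfy \eqref{eq:cond} with the constants $C_\psi$ and $2C_\psi$. The $j$th kernel of $\psi-\psi_\rho$ vanishes unless $2\delta_j<1-\rho$, and in that case $B_j^*\subset U_\rho=\{x\in\bbB_n:1-|x|<3(1-\rho)\}$. So \eqref{eq:S} gives
\[
\|S_\psi f-S_{\psi_\rho}f\|_{p,\lambda}=\|S_{\psi-\psi_\rho}(\chi_{U_\rho}f)\|_{p,\lambda}\lesssim C_\psi\|\chi_{U_\rho}f\|_{p,\lambda}\to0,
\]
and the first limit follows from \eqref{eq:factor}. Since $R_\lambda$ and the $K_j$ are symmetric, and $R_\lambda$ and $\varphi$ are real, we have for $f\in b^p_\lambda$ and $g\in b^q_\lambda$
\[
\langle T_\psi f,g\rangle=\langle S_\psi f,g\rangle=\langle f,S_{\overline\psi}\,g\rangle=\langle f,T_{\overline\psi}\,g\rangle .
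\]
The second limit is therefore the first one for $\overline\psi$ and $q$.

(ii) Each $S_j$ is compact on $L^p_\lambda$, because its kernel is a uniform limit of polynomials and $V_\lambda$ is finite. Applying \eqref{eq:S} to the symbol $\psi\sum_{j>J}\chi_{B_j}$ shows that
\[
\Big\|S_\psi-\sum_{j\le J}S_j\Big\|\lesssim\sup_{j>J}\frac{\widehat\psi_j}{|B_j|_\lambda}\to0\qquad(J\to\infty).
\]
Hence $S_\psi$ is compact, and so is $T_\psi$ by \eqref{eq:factor}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:analytic}]
The projection $P^{\rm an}_\lambda$ has the Hermitian kernel $(1-\sum_{i=1}^d z_i\overline{u_i})^{-d-1-\lambda}$, and it is a bounded projection of $L^p_\lambda$ onto $A^p_\lambda$ for $1<p<\infty$ \cite[Theorem 2.11]{Zhu}. The kernel is conjugate-analytic, and thus harmonic, in $u$. So \eqref{eq:local} holds for $P^{\rm an}_\lambda$ with the same operators $S_j$, and the preceding proofs apply with $P^{\rm an}_\lambda$ in place of $P_\lambda$.
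\end{proof}

\section{An example}\label{sec:example}

The particular angular intervals in \eqref{eq:box} entered the estimates only through Lemma \ref{lem:chart}. Consider instead the uniform grid
\[
[1-2^{-m},1-2^{-m-1}]\times\prod_{l=2}^n\big[2^{-m}\pi k_l,\,2^{-m}\pi(k_l+1)\big],
\]
with integers $m\ge0$, $0\le k_l<2^m$ for $l<n$, and $0\le k_n<2^{m+1}$. Let $x^{(j)}$ be the vertex formed by the left endpoints. For $n\ge3$, the volumes of the corresponding spherical boxes are not uniformly comparable to $2^{-mn}$, and the number of boxes meeting at a point of the first coordinate axis is unbounded. For these reasons the grid is not used in \cite[Section 2]{HLTV}.

Neither feature affects our proof. The spherical boxes are still disjoint up to null sets, and Lemma \ref{lem:chart} is immediate because every side of a coordinate box has length at most $2^{-m}\pi$. Theorems \ref{thm:main} and \ref{thm:more} and Corollary \ref{cor:analytic} therefore hold for this grid as well. If a symbol satisfies \eqref{eq:cond} for both decompositions, the two resulting operators coincide by Theorem \ref{thm:more}(i).

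\end{document}
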